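\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tM}{\widetilde M}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Infinity harmonic maps to the circle]{Uniqueness of infinity harmonic
maps to the circle in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed Riemannian manifold of dimension two or three, the
$p$-harmonic maps to the circle in a given homotopy class converge uniformly,
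up to rotation, as $p\to\infty$. In these dimensions this settles the
conjecture of Daskalopoulos and Uhlenbeck that the limit is unique. The
infinity Laplace equation alone does not determine the limit, even on a
hyperbolic surface. The convergence proof uses a McShane envelope to pass from local slopes
to finite differences.
\end{abstract}

\maketitle

\section{Introduction}

Armstrong and Smart \cite{AS1,AS2} observed that the maximum of an infinity
subharmonic function over balls of radius $\ep$ satisfies a finite difference
inequality with step $\ep$. This gave an elementary proof of Jensen's
uniqueness theorem \cite{J} for the equation
\begin{equation}\label{eq:pde}
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=0 .
\end{equation}
Armstrong, Smart and Somersille \cite{ASS} carried the method over to equations
with a gradient term and mixed boundary conditions. In these papers uniqueness
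comes from the presence of a Dirichlet boundary.

Here we work on a closed Riemannian manifold $M$, where a homotopy
class of maps $M\to\R/\Z$ takes the place of the boundary data. (We use their
method for Theorem~\ref{thm:comparison} and for the last assertion of
Theorem~\ref{thm:perturbation}.) For
$1<p<\infty$, each class contains a minimizer of $\int_M|Du|^p$, which is
unique up to rotation of the circle. Motivated by Thurston's theory of minimal
stretch maps \cite{T}, Daskalopoulos and Uhlenbeck \cite{DU} studied the limit
$p\to\infty$. They showed that a subsequence converges to a best Lipschitz map
which solves \eqref{eq:pde}, and that for hyperbolic $M$ its set of maximal
stretch is a geodesic lamination. Among the open problems that close their
paper is the conjecture that this infinity harmonic map is unique up to
rotation.

The conjecture can be read as a statement about limits of $p$-harmonic maps, or
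about all viscosity solutions of \eqref{eq:pde}. We prove the first statement
when $\dim M\le3$, for every metric and every class
(Corollary~\ref{cor:convergence}). As far as we know, only subsequential
convergence was previously available, even for hyperbolic surfaces. The second
statement is false (Theorem~\ref{thm:example}). We do not settle the first
statement when $\dim M\geq4$.

For the Dirichlet problem, convergence as $p\to\infty$ follows from the
compactness result of Bhattacharya, DiBenedetto and Manfredi \cite{BDM}
together with Jensen's theorem. Since uniqueness for the equation fails in our
setting, we retain more information from the approximation: two limits $u$ and
$v$ have the same maximal slope on each level set of $u-v$. Using a McShane
envelope we show that, on suitable level sets, this slope is realized along a
geodesic by both functions. Then $u-v$ is constant to second order in a tube
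around the geodesic. In dimensions two and three there is no room for all of
these tubes unless $u-v$ is constant.

Several ingredients have precedents. The link between nonuniqueness for
Aronsson equations and weak KAM theory goes back to Yu \cite{Y} and to Jensen,
Wang and Yu \cite{JWY}. Second order flatness along calibrated curves is a
basic fact of that theory. Fathi, Figalli and Rifford \cite{FFR} combined it
with refinements of Sard's theorem, such as that of Bates \cite{Ba}, to show
that the Mather quotient has zero length in dimensions at most three. Our
volume count is modeled on this idea. Their theorem concerns one energy level,
which here corresponds to the largest slope. We have to treat all slopes at
once, and the slope is only a semicontinuous function of the level. Our
selection criterion is in the spirit of the tight extensions of Sheffield and
Smart \cite{SS}. For other recent work on infinity harmonic maps between
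manifolds, see Moser \cite{M}.

Section~\ref{sec:results} contains the definitions and the statements. The
perturbation theorem is proved in Section~\ref{sec:perturbation}, and the
remaining results in Section~\ref{sec:uniqueness}.

\section{Statement of main results}\label{sec:results}

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension
$n\ge2$, with injectivity radius $i_0$ and universal cover $\tM$. Fix a nonzero
homomorphism $\rho:\pi_1(M)\to\R$. Let $\A$ be the set of Lipschitz functions
$u:\tM\to\R$ such that
\begin{equation}\label{eq:equivariant}
u\circ\kappa=u+\rho(\kappa)\quad\text{for every deck transformation }\kappa .
\end{equation}
When $\rho$ takes integer values, these are the lifts of the Lipschitz maps
$M\to\R/\Z$ in one homotopy class, and adding a constant is a rotation. The
distance $d$ and all balls are those of $\tM$. Invariant objects, such as
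$|Du|$, or $u-v$ and its level sets for $u,v\in\A$, are regarded as living on
$M$ or on $\tM$ as convenient. The volume of $E\subseteq M$ is written $|E|$.
Geodesics have unit speed.

Fix $x_*\in\tM$. For $p>n$, let $U_p$ be the unique minimizer of
$\int_M|Du|^p$ among the functions in $W^{1,p}_{\rm loc}(\tM)$ which satisfy
\eqref{eq:equivariant} and vanish at $x_*$.

The \emph{slope} of a Lipschitz function $u$ at $x$ is
\[
Lu(x):=\lim_{r\to0}\Lip(u,B(x,r)).
\]
It is upper semicontinuous, and
$|(u\circ\gamma)'|\le Lu(\gamma)\,|\gamma'|$ almost everywhere along every
Lipschitz curve $\gamma$.

\begin{definition}\label{def:balanced}
A function $u\in\A$ is \emph{infinity harmonic} if
$\Delta_\infty\varphi(x)\ge0$ whenever $\varphi\in C^2$ and $u-\varphi$ has a
local maximum at $x$, and the same holds for $-u$. An infinity harmonic
function $u\in\A$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
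Lu(x)\le\max\big\{Lz(y):(u-z)(y)=(u-z)(x)\big\}
\quad\text{for all } z\in\A,\ x\in M .
\end{equation}
\end{definition}

For competitors $z$ that agree with $u$ outside a small ball,
\eqref{eq:balanced} is a form of absolute minimality. The definition also
allows competitors that shift $u$ by different constants on different parts of
$M$. We show in Lemma~\ref{lem:limits} that every subsequential limit of $U_p$
is balanced.

Given $u,v\in\A$, we write
\[
w:=u-v,\qquad I:=w(M),\qquad \Sigma_t:=\{w=t\}.
\]
A geodesic $\gamma$ is \emph{calibrated with slope $s>0$} if
$(u\circ\gamma)'=(v\circ\gamma)'=s$. If $u$ and $v$ are balanced, then each is
a competitor for the other, and so
\begin{equation}\label{eq:sigma}
\sigma(t):=\max_{\Sigma_t}Lu=\max_{\Sigma_t}Lv,\qquad t\in I .
\end{equation}
The function $\sigma$ is bounded and upper semicontinuous on the compact
interval $I$, and $Lu,Lv\le\sigma(w)$ everywhere.

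As in \cite{ASS}, we set
\[
u^\ep(x):=\max_{\bar B(x,\ep)}u,\quad u_\ep(x):=\min_{\bar B(x,\ep)}u,\quad
S^+_\ep u:=\frac{u^\ep-u}{\ep},\quad S^-_\ep u:=\frac{u-u_\ep}{\ep}.
\]
Our main tool says that the local slope $\sigma(t)$ is attained by a finite
difference. It holds in every dimension.

\begin{thm}\label{thm:perturbation}
Let $u,v\in\A$ be balanced, and set $z:=\frac12(u+v)$. Suppose that $t\in I$
and $K\ge0$ satisfy $\sigma(t)>0$ and
\begin{equation}\label{eq:upper}
\sigma(\tau)\le\sigma(t)+K|\tau-t|\quad\text{for all }\tau\in I .
\end{equation}
If $\ep>0$ and $4K\ep\le1$, then
\begin{equation}\label{eq:fd}
\max_{\Sigma_t}S^+_\ep z=\sigma(t),
\end{equation}
and $\Sigma_t$ contains a geodesic of length $\ep$ calibrated with slope
$\sigma(t)$. If moreover $\sigma$ has a local maximum at $t$, then $\Sigma_t$
contains a complete geodesic calibrated with slope $\sigma(t)$.
\end{thm}

Since $\sigma$ is bounded, \eqref{eq:upper} holds for some $K$ at every local
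maximum.

For arbitrary infinity harmonic functions, the calibrated geodesics play the
part of the boundary in the comparison principle.

\begin{thm}\label{thm:comparison}
Let $u,v\in\A$ be infinity harmonic, and let $\Gamma$ be the union of the
complete calibrated geodesics. Then
\[
\max_M\,(u-v)=\sup_\Gamma\,(u-v).
\]
\end{thm}

The equation need not determine the values on these geodesics.

\begin{thm}\label{thm:example}
There is a closed hyperbolic surface of genus two with a one-parameter family
of homotopic infinity harmonic maps to $\R/\Z$, no two of which differ by a
rotation.
\end{thm}

In low dimensions, condition \eqref{eq:balanced} removes this freedom. This is
our main result.

\begin{thm}\label{thm:uniqueness}
If $n\le3$, then $\A$ contains exactly one balanced function, up to an additive
constant.
\end{thm}

\begin{cor}\label{cor:convergence}
If $n\le3$, then as $p\to\infty$ the whole family $U_p$ converges uniformly on
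$\tM$ to the balanced function that vanishes at $x_*$.
\end{cor}

\section{The perturbation theorem}\label{sec:perturbation}

We first recall comparison with cones \cite{CEG} and the finite difference
inequality of \cite{AS1,ASS}. The proofs carry over to manifolds, and we
include them because they are short.

\begin{lem}\label{lem:max-ball}
Let $u\in\A$ be infinity harmonic and $0<2\ep<i_0$. For $0<r\le2\ep$ and
$y\in\bar B(x,r)$,
\begin{equation}\label{eq:cone}
u(x)-S^-_ru(x)\,d(x,y)\le u(y)\le u(x)+S^+_ru(x)\,d(x,y).
\end{equation}
Moreover,
\begin{equation}\label{eq:max-ball}
S^-_\ep u^\ep\le S^+_\ep u\le S^+_\ep u^\ep
\qquad\text{and}\qquad
S^+_\ep u_\ep\le S^-_\ep u\le S^-_\ep u_\ep .
\end{equation}
\end{lem}

\begin{proof}
By symmetry we consider only the upper bound in \eqref{eq:cone} and the first
chain in \eqref{eq:max-ball}. Let $s>S^+_ru(x)$, and take $\delta>0$ so small
that $\theta(\tau):=s\tau-\delta\tau^2$ satisfies $\theta'>S^+_ru(x)$ on
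$[0,r]$. The function $\varphi:=u(x)+\theta(d(x,\cdot))$ lies above $u$ at $x$
and on $\partial B(x,r)$. In the punctured ball it is smooth, with
$\Delta_\infty\varphi=(\theta')^2\theta''<0$. Hence $u-\varphi$ has no positive
maximum in the ball. Letting $\delta\to0$ and then $s\to S^+_ru(x)$ gives
\eqref{eq:cone}.

Since $u^\ep\ge u(x)$ on $\bar B(x,\ep)$, we have
$S^-_\ep u^\ep(x)\le S^+_\ep u(x)$. Since $(u^\ep)^\ep=u^{2\ep}$, we have
\begin{equation}\label{eq:two-steps}
2S^+_{2\ep}u=S^+_\ep u+S^+_\ep u^\ep .
\end{equation}
By \eqref{eq:cone}, $S^+_\ep u\le S^+_{2\ep}u$, and therefore
$S^+_\ep u\le S^+_\ep u^\ep$.
\end{proof}

For the rest of this section we assume the hypotheses of
Theorem~\ref{thm:perturbation}. A curve that leaves $\Sigma_t$ may meet slopes
larger than $\sigma(t)$. The next lemma shows that the average $z$ gains
nothing from this over short distances.

\begin{lem}\label{lem:growth}
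Let $4K\ep\le1$. If $\gamma$ is a geodesic of length $r\le\ep$ from $x$ to $y$,
then
\[
z(y)-z(x)\le\sigma(t)\,r+\tfrac14|w(x)-t|-\tfrac14\int_0^r|(w\circ\gamma)'| .
\]
\end{lem}

\begin{proof}
Let primes denote derivatives along $\gamma$. By \eqref{eq:sigma} and
\eqref{eq:upper}, almost everywhere
\[
z'=\max\{u',v'\}-\tfrac12|w'|\le\sigma(t)+K|w-t|-\tfrac12|w'| .
\]
Along $\gamma$ we have $|w-t|\le|w(x)-t|+\int_0^r|w'|$. Now integrate and use
$Kr\le\frac14$.
\end{proof}

To prove \eqref{eq:fd}, we build a competitor by maximizing $z$ over balls. It
is a localized McShane envelope, similar to the functions used for patching in
\cite{CGW}.

\begin{lem}\label{lem:fd}
If $4K\ep\le1$, then \eqref{eq:fd} holds.
\end{lem}

\begin{proof}
Lemma~\ref{lem:growth} gives $S^+_\ep z\le\sigma(t)$ on $\Sigma_t$. Suppose
that the inequality is strict everywhere on $\Sigma_t$. The function
$S^+_\ep z$ is continuous on $M$, so there are $h>0$ and $s\in(0,\sigma(t))$
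such that
\begin{equation}\label{eq:band}
S^+_\ep z<s\quad\text{on }\{|w-t|\le h\}.
\end{equation}
Increasing $s$ if necessary, we may assume that $\eta:=(\sigma(t)-s)\ep$
satisfies $4\eta<h$. Define
\[
\tilde z(x):=\max_{0\le r\le\ep}\big(z^r(x)-sr\big),\qquad z^0:=z .
\]
Each $z^r$ is Lipschitz with the same constant as $z$, so $\tilde z\in\A$. By
Lemma~\ref{lem:growth},
\begin{equation}\label{eq:close}
0\le\tilde z-z\le\eta+\tfrac14|w-t| .
\end{equation}

We claim that $L\tilde z\le s$ on $\{|w-t|\le h\}$. At a point of this set,
\eqref{eq:band} says that $z^\ep-s\ep<z$. By continuity there is $\ep'<\ep$
such that, throughout a neighborhood of the point, the maximum defining
$\tilde z$ is attained at some $r\le\ep'$. Let $x$ and $x'$ lie in this
neighborhood, with $\delta:=d(x,x')\le\ep-\ep'$. Since
$z^{r+\delta}(x')\ge z^r(x)$, we get $\tilde z(x')\ge\tilde z(x)-s\delta$. This
proves the claim.

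Choose $x_0\in\Sigma_t$ with $Lu(x_0)=\sigma(t)$, and let $y$ be any point with
$(u-\tilde z)(y)=(u-\tilde z)(x_0)$. Since $u-z=w/2$, it follows from
\eqref{eq:close} that
\[
\tfrac12|w(y)-t|=\big|(\tilde z-z)(y)-(\tilde z-z)(x_0)\big|
\le\eta+\tfrac14|w(y)-t| .
\]
Thus $|w(y)-t|\le4\eta<h$, and $L\tilde z(y)\le s$. As $u$ is balanced,
$\sigma(t)=Lu(x_0)\le s$, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:perturbation}]
Write $s:=\sigma(t)$. By Lemma~\ref{lem:fd} there is a geodesic $\gamma$ of
length $r\le\ep$, starting on $\Sigma_t$, along which $z$ increases by $s\ep$.
Lemma~\ref{lem:growth} forces $r=\ep$ and $(w\circ\gamma)'=0$. So $\gamma$ lies
in $\Sigma_t$, where $Lu,Lv\le s$. Both $u$ and $v$ increase by $s\ep$ along
$\gamma$, and hence $\gamma$ is calibrated with slope $s$.

Now suppose that $\sigma$ has a local maximum at $t$. Choose $\ep<i_0/2$ with
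$8K\ep\le1$, and so small that $Lu,Lv\le s$ within distance $4\ep$ of
$\Sigma_t$. Then $u$ and $v$ are $s$-Lipschitz on $\bar B(x,2\ep)$ for each
$x\in\Sigma_t$. By the first part, there is a complete geodesic $\gamma$ whose
restriction to $[-\ep,\ep]$ lies in $\Sigma_t$ and is calibrated with
slope~$s$.

Let $x:=\gamma(0)$. Since $S^+_\ep u(x)\ge s$, the finite difference inequality
\eqref{eq:max-ball} gives $S^+_\ep u^\ep(x)\ge s$. So there is
$y\in\bar B(x,2\ep)$ with
\[
u(y)\ge u(x)+2s\ep=u(\gamma(-\ep))+3s\ep .
\]
The Lipschitz bound implies $d(\gamma(-\ep),y)\ge3\ep$. Therefore
$\gamma|_{[-\ep,0]}$, followed by a shortest path from $x$ to $y$, is a
minimizing curve of length $3\ep$. Such a curve has no corner, so
$y=\gamma(2\ep)$, and $u$ increases at rate $s$ on $[-\ep,2\ep]$. The same
argument applies to $v$. Hence $\gamma|_{[-\ep,2\ep]}$ is calibrated with slope
$s$ and lies in $\Sigma_t$. We may repeat this step indefinitely with the same
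$\ep$, and in the opposite direction using the second chain in
\eqref{eq:max-ball}.
\end{proof}

\section{Comparison, uniqueness, and convergence}\label{sec:uniqueness}

We begin with Theorem~\ref{thm:comparison}. The proof follows the discrete
comparison argument of \cite{AS1,ASS}, which rests on an idea of Le Gruyer
\cite{LG}. Having no boundary to reach, the chain of $\ep$-steps traces out a
geodesic.

\begin{proof}[\bf Proof of Theorem~\ref{thm:comparison}]
Fix $0<\ep<i_0/2$. Let $m:=\max(u^\ep-v_\ep)$, and let $E\subseteq\tM$ be the
set where this maximum is attained. At $x\in E$, maximality and
\eqref{eq:max-ball} give
\[
S^-_\ep u^\ep\le S^+_\ep u\le S^+_\ep u^\ep\le S^+_\ep v_\ep
\le S^-_\ep v\le S^-_\ep v_\ep\le S^-_\ep u^\ep .
\]
So all of these quantities have a common value $s(x)$. Let $s:=\max_Es(x)$, and
let $E'\subseteq E$ be the set where this maximum is attained. If $s=0$, then
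$u^\ep$ and $v_\ep$ are constant near each point of $E$. Then $E=\tM$ and
$u^\ep$ is constant, contrary to $\rho\ne0$. Thus $s>0$.

Let $x\in E'$, and let $y$ maximize $u^\ep$ over $\bar B(x,\ep)$. Then
$u^\ep(y)=u^\ep(x)+s\ep$ and $v_\ep(y)\le v_\ep(x)+s\ep$, so $y\in E$. Also
$s(y)=S^-_\ep u^\ep(y)\ge s$, so $y\in E'$. In the same way, a minimizer of
$v_\ep$ over $\bar B(x,\ep)$ lies in $E'$. We obtain points $x_k\in E'$,
$k\in\Z$, with $d(x_k,x_{k+1})\le\ep$ and
$u^\ep(x_{k+1})=u^\ep(x_k)+s\ep$. On $E'$ we have $u=u^\ep-s\ep$ and
$v=v_\ep+s\ep$. Hence
\[
w(x_k)=m-2s\ep,\qquad u(x_{k+1})-u(x_k)=v(x_{k+1})-v(x_k)=s\ep .
\]
By \eqref{eq:two-steps}, $S^+_{2\ep}u(x_k)=s$, and then \eqref{eq:cone} gives
$d(x_k,x_{k+2})=2\ep$. Therefore $x_k=\gamma(k\ep)$ for a complete geodesic
$\gamma$.

Let $y=\gamma(k\ep+\tau)$ with $0<\tau<\ep$, and put
\[
a:=u(x_k)+s\tau-u(y),\qquad b:=v(y)-v(x_k)-s\tau .
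\]
Applying \eqref{eq:cone} to $u$ at $x_k$ and to $v$ at $x_{k+1}$, we find
$a,b\ge0$. Applying it at $y$, we find $S^+_\ep u(y)\ge s+a/(\ep-\tau)$ and
$S^-_\ep v(y)\ge s+b/\tau$. Consequently
\[
m\ge u^\ep(y)-v_\ep(y)\ge m+\frac{\tau}{\ep-\tau}\,a+\frac{\ep-\tau}{\tau}\,b ,
\]
so $a=b=0$. Thus $\gamma$ is calibrated, and on it
$w=m-2s\ep\ge\max_Mw-2\ep\Lip(u,\tM)$. Now let $\ep\to0$.
\end{proof}

The next lemma provides the existence of balanced functions. Its first two
steps are standard \cite{BDM,DU}.

\begin{lem}\label{lem:limits}
Every sequence $p_j\to\infty$ has a subsequence along which $U_p$ converges
uniformly on $\tM$ to a balanced function.
\end{lem}

\begin{proof}
Fix a smooth $z_0\in\A$. By minimality and H\"older's inequality,
$\|DU_p\|_{L^q(M)}\le|M|^{1/q}\|Dz_0\|_{L^\infty}$ for $n<q\le p$. By Morrey's
inequality, along a subsequence $U_p-z_0$ converges uniformly on $M$, and
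weakly in every $W^{1,q}(M)$, to a function $u-z_0$. Weak lower semicontinuity
gives
\begin{equation}\label{eq:lsc}
\|Du\|_{L^\infty(O)}\le\liminf_{p\to\infty}\|DU_p\|_{L^p(O)}
\quad\text{for every open }O\subseteq M .
\end{equation}
In particular $u\in\A$.

Suppose that $u-\varphi$ has a local maximum at $x$, which we may assume to be
strict, and that $\Delta_\infty\varphi(x)<0$. On a small ball $B$ about $x$ and
for all large $p$,
\[
\divg(|D\varphi|^{p-2}D\varphi)
=|D\varphi|^{p-4}\big(|D\varphi|^2\Delta\varphi+(p-2)\Delta_\infty\varphi\big)<0 .
\]
By the weak comparison principle for the $p$-Laplacian, $U_p-\varphi$ attains
its maximum over $\bar B$ on $\partial B$. In the limit this contradicts
strictness. The same argument applies to $-u$, so $u$ is infinity harmonic.

To prove \eqref{eq:balanced}, let $z\in\A$, $a:=(u-z)(x)$ and $\delta>0$. Let
$\chi(\tau):=\max\{a-\delta,\min\{\tau,a+\delta\}\}$. The function
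$U_p-\chi(U_p-z)$ satisfies \eqref{eq:equivariant}. Its gradient equals $Dz$
almost everywhere on $O_p:=\{|U_p-z-a|<\delta\}$, and equals $DU_p$ almost
everywhere else. By minimality,
\[
\int_{O_p}|DU_p|^p\le\int_{O_p}|Dz|^p .
\]
For large $p$, the set $O_p$ contains $O:=\{|u-z-a|<\delta/2\}$ and is
contained in $\{|u-z-a|\le2\delta\}$. Hence \eqref{eq:lsc} yields
\[
Lu(x)\le\|Du\|_{L^\infty(O)}\le\max_{\{|u-z-a|\le2\delta\}}Lz .
\]
Let $\delta\to0$ and use the upper semicontinuity of $Lz$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:example}]
Let $P$ be a hyperbolic pair of pants with geodesic boundary components $A$,
$B_1$ and $B_2$, where $B_1$ and $B_2$ have the same length. Let $d_A$ and
$d_B$ be the distances in $P$ to $A$ and to $B:=B_1\cup B_2$, and let
$\delta:=\dist(A,B)$. Any two boundary components are joined by a unique simple
common perpendicular, and these arcs are disjoint \cite[Section~3.1]{Bu}. By
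symmetry, the shortest paths from $A$ to $B$ are exactly the two perpendiculars
issuing from $A$. So $d_A+d_B\ge\delta$, with equality only on these two arcs.

Let $M$ be the double of $P$. The two arcs double to disjoint closed geodesics
$\gamma_1$ and $\gamma_2$. Define $f:M\to\R/\Z$ to be $d_A/(2(d_A+d_B))$ on
$P$, and the negative of this function on the mirror image of $P$. Then
\[
|Df|\le\frac1{2(d_A+d_B)}\le\Lambda:=\frac1{2\delta}\quad\text{a.e.},
\]
and the second inequality is strict away from $\gamma_1\cup\gamma_2$. Suitably
oriented, each $\gamma_i$ is a geodesic along which $f$ increases at rate
$\Lambda$. Take a smooth function $\psi$ on $M$ that equals $0$ near $\gamma_1$
and $1$ near $\gamma_2$. For all small $|a|$, the map $f+a\psi$ is
$\Lambda$-Lipschitz.

For $p>2$, minimize the $p$-energy among the maps $f+a\psi+\phi$, where
$\phi\in W^{1,p}(M)$ vanishes on $\gamma_1\cup\gamma_2$. The first two steps in
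the proof of Lemma~\ref{lem:limits} give a subsequential limit $u^{(a)}$. It is
$\Lambda$-Lipschitz, equals $f+a\psi$ on $\gamma_1\cup\gamma_2$, and is
infinity harmonic elsewhere.

Suppose that $\varphi\in C^2$ touches a local lift of $u^{(a)}$ from above at
$x=\gamma_i(0)$. Then $|D\varphi(x)|\le\Lambda$,
$(\varphi\circ\gamma_i)'(0)=\Lambda$ and $(\varphi\circ\gamma_i)''(0)\ge0$.
Hence $D\varphi(x)=\Lambda\gamma_i'(0)$ and $\Delta_\infty\varphi(x)\ge0$. Test
functions from below are handled in the same way. So $u^{(a)}$ is infinity
harmonic on all of $M$. Finally, $u^{(a)}-u^{(a')}$ equals $0$ on $\gamma_1$
and $a-a'$ on $\gamma_2$.
\end{proof}

The proof of Theorem~\ref{thm:uniqueness} needs two more lemmas. The first
shows that $w$ is flat around the geodesics of Theorem~\ref{thm:perturbation}.

Since $M$ is compact, there is $\ell_0>0$ with the following property. Along
every geodesic $\gamma$ of length $\ell\le\ell_0$, the Fermi coordinates
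\[
(y,\xi)\mapsto\exp_{\gamma(y)}\xi,\qquad 0\le y\le\ell,\quad
\xi\in\R^{n-1},\quad|\xi|\le\ell_0,
\]
define an embedding into $M$. Here $\R^{n-1}$ is identified with the normal
space by a parallel orthonormal frame. In these coordinates the metric is
$\delta_{ij}+O(|\xi|^2)$, uniformly in $\gamma$, and lies within a factor of
two of the Euclidean metric. We write
\[
T(r):=\{(y,\xi):\ell/3\le y\le2\ell/3,\ |\xi|\le r\}.
\]

\begin{lem}\label{lem:tube}
Let $u,v\in\A$ be balanced, $t\in I$, $0<h\le1$, $0<\ell\le\ell_0$ and
$0\le4K\ell\le1$. Suppose that $\sigma(\tau)\le\sigma(t)+K|\tau-t|$ for all
$\tau\in I$ with $|\tau-t|\le h$. Let $\gamma:[0,\ell]\to\Sigma_t$ be a
geodesic calibrated with slope $\sigma(t)$. Then, for $0<r\le c_0\sqrt h$,
\begin{equation}\label{eq:tube}
\max_{T(r)}|w-t|\le C_0r^2\le h
\qquad\text{and}\qquad
\int_{T(r)}|Dw|^2\le C_0r^2|T(r)| .
\end{equation}
The constants $c_0,C_0>0$ depend only on $M$, $\ell$, and the Lipschitz
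constants of $u$ and $v$.
\end{lem}

\begin{proof}
Let $\zeta(y):=\min\{1,3y/\ell,3(\ell-y)/\ell\}$, and consider the curves
$\gamma_\xi(y):=(y,\zeta(y)\xi)$ for $0\le y\le\ell$. They have the same
endpoints as $\gamma$. If $|\xi|\le r\le c_0$ and $c_0$ is small, then
\[
\length(\gamma_\xi)\le\ell+Cr^2\le2\ell .
\]
Let $e(r)$ be the maximum of $|w-t|$ over the curves $\gamma_\xi$ with
$|\xi|\le r$. This function is continuous, and $e(0)=0$.

Suppose that $e(r)\le h$, and set $s:=\sigma(t)+Ke(r)$. Then $Lu,Lv\le s$ on
these curves, so the functions
\[
\alpha:=s|\gamma_\xi'|-(u\circ\gamma_\xi)',\qquad
\beta:=s|\gamma_\xi'|-(v\circ\gamma_\xi)'
\]
are nonnegative. Because $\gamma$ is calibrated,
\begin{equation}\label{eq:deficit}
\int_0^\ell\alpha=\int_0^\ell\beta=s\length(\gamma_\xi)-\sigma(t)\ell
\le2K\ell\,e(r)+C_1r^2\le\tfrac12e(r)+C_1r^2 .
\end{equation}
Since $w(\gamma_\xi(y))-t=\int_0^y\beta-\int_0^y\alpha$, it follows that
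$e(r)\le\frac12e(r)+C_1r^2$. We have shown that $e(r)\le h$ implies
$e(r)\le2C_1r^2$. If $2C_1c_0^2<1$, then by continuity $e(r)\le2C_1r^2<h$ for
all $r\le c_0\sqrt h$.

On $[\ell/3,2\ell/3]$ the curve $\gamma_\xi$ is a coordinate line. So, for
almost every $\xi$, the functions $u$ and $v$ are differentiable at almost
every point of this arc. If $\nu$ denotes the unit tangent, then $|Du|\le s$
gives
\[
|Du-s\nu|^2\le2s\,(s-\langle Du,\nu\rangle),
\]
and likewise for $v$. By \eqref{eq:deficit}, the integral of $|Dw|^2$ over the
arc is at most $16sC_1r^2$. Integrating in $\xi$, and decreasing $c_0$ if
necessary, we obtain \eqref{eq:tube}.
\end{proof}

The second lemma supplies enough levels to which Theorem~\ref{thm:perturbation}
applies.

\begin{lem}\label{lem:levels}
Let $\sigma$ be a bounded upper semicontinuous function on a compact interval
$I$. For almost every $t\in I$, at least one of the following holds.
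\begin{enumerate}
\item[(a)] Inequality \eqref{eq:upper} holds for some $K$.
\item[(b)] There are intervals $[t_j-h_j,t_j+h_j]\subseteq I$ containing $t$,
with $0<h_j\to0$, on which $\sigma\le\sigma(t_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $[\tau-h,\tau+h]\subseteq I$ a \emph{peak interval} if $h>0$ and
$\sigma\le\sigma(\tau)$ on it. Let $E_m$ be the set of points of $I$ that lie
in no peak interval of length at most $1/m$. Each point where (b) fails belongs
to some $E_m$. It therefore suffices to prove (a) almost everywhere on
$E:=E_m\cap J$, where $J$ is any interval of length at most $1/m$.

Let $a<b$ be points of $E$. If $\sigma$ attained its maximum over $[a,b]$ at an
interior point $\tau$, then $h:=\min\{\tau-a,b-\tau\}$ would define a peak
interval containing $a$ or $b$. This is excluded, so
$\sigma\le\max\{\sigma(a),\sigma(b)\}$ on $[a,b]$. For $\inf E<\tau<\sup E$,
define the monotone functions
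\[
f_-(\tau):=\inf\{\sigma(a):a\in E,\ a\le\tau\},\qquad
f_+(\tau):=\inf\{\sigma(b):b\in E,\ b\ge\tau\}.
\]
Then $\sigma\le\max\{f_-,f_+\}$, with equality on $E$. If $f_-$ and $f_+$ are
differentiable at $t\in E$, it follows that \eqref{eq:upper} holds for $\tau$
near $t$. Since $\sigma$ is bounded, it then holds on $I$ with a larger $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:uniqueness}]
Existence follows from Lemma~\ref{lem:limits}. Let $u$ and $v$ be balanced, and
suppose that $I$ has positive length.

\emph{Step 1: choice of a level.} Define the nondecreasing functions
\[
F(\tau):=|\{w\le\tau\}|,\qquad F_k(\tau):=|\{w\le\tau,\ 0<|Dw|\le1/k\}| .
\]
Almost everywhere, $F_k'$ is nonincreasing in $k$. Also
$\int F_k'\le|\{0<|Dw|\le1/k\}|\to0$. Hence $F_k'\to0$ almost everywhere.

Next, take a geodesic joining a minimum point of $w$ to a maximum point. Along
it $w$ is a Lipschitz function of one variable. Almost every $t\in I$ is
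therefore attained at a point where this function has nonzero derivative, and
$\sigma(t)>0$ for such $t$.

We may thus fix $t\in I$ such that $\sigma(t)>0$, the derivatives $F'(t)$ and
$F_k'(t)$ exist and are finite, $F_k'(t)\to0$, and one of the alternatives of
Lemma~\ref{lem:levels} holds.

\emph{Step 2: a sequence of tubes.} In case (a), let $t_j:=t$ and $h_j:=1/j$,
and choose $\ell\le\ell_0$ with $4K\ell\le1$. By
Theorem~\ref{thm:perturbation}, $\Sigma_t$ contains a geodesic of length $\ell$
calibrated with slope $\sigma(t)$. In case (b), each $t_j$ is a local maximum
of $\sigma$, and $\sigma(t_j)\ge\sigma(t)>0$. By
Theorem~\ref{thm:perturbation}, $\Sigma_{t_j}$ contains a complete geodesic
calibrated with slope $\sigma(t_j)$. We use a piece of it of length
$\ell:=\ell_0$, and take $K:=0$ in Lemma~\ref{lem:tube}.

In both cases $|t_j-t|\le h_j\to0$, and Lemma~\ref{lem:tube} applies at $t_j$
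with $h=h_j$ and with constants independent of $j$. Let $r_j:=c_0\sqrt{h_j}$,
and let $T_j$ be the corresponding tube $T(r_j)$. Since $n\le3$,
\begin{equation}\label{eq:volume}
|T_j|\ge c\,r_j^{n-1}\ge c_1h_j
\end{equation}
for large $j$, where $c_1>0$ does not depend on $j$.

\emph{Step 3: $Dw$ vanishes on most of $T_j$.} On $T_j$ we have
$|w-t|\le2h_j$. By \eqref{eq:volume}, for each fixed $k$,
\[
|T_j\cap\{0<|Dw|\le1/k\}|\le4h_jF_k'(t)+o(h_j)
\le\Big(\frac{4F_k'(t)}{c_1}+o(1)\Big)|T_j| .
\]
By \eqref{eq:tube}, $|T_j\cap\{|Dw|>1/k\}|\le C_0k^2r_j^2|T_j|$. Sending
$j\to\infty$ and then $k\to\infty$, we see that
$|T_j\cap\{Dw\ne0\}|=o(|T_j|)$. The Cauchy--Schwarz inequality and
\eqref{eq:tube} now give
\begin{equation}\label{eq:gradient}
\int_{T_j}|Dw|=o\big(r_j|T_j|\big).
\end{equation}

\emph{Step 4: the values of $w$ concentrate.} Fix $\theta\in(0,1)$. By
\eqref{eq:tube}, $|w-t_j|\le C_0\theta^2r_j^2$ on the thinner tube
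$T(\theta r_j)$. Integrating outward along radial segments, we obtain for
almost every $(y,\xi)\in T_j$
\[
|w(y,\xi)-t_j|\le C_0\theta^2r_j^2
+\int_{\theta r_j}^{r_j}|Dw|\big(y,\lambda\xi/|\xi|\big)\,d\lambda .
\]
Integration over $T_j$ in polar coordinates yields
\[
\int_{T_j}|w-t_j|\le C_0\theta^2r_j^2|T_j|+C\theta^{2-n}r_j\int_{T_j}|Dw| .
\]
Since $\theta$ is arbitrary, \eqref{eq:gradient} shows that
$\int_{T_j}|w-t_j|=o(h_j|T_j|)$.

Fix $\delta>0$. For large $j$, it follows that $|w-t_j|<\delta h_j$ on at least
half of $T_j$. By \eqref{eq:volume} and the differentiability of $F$ at $t$,
\[
\tfrac12c_1h_j\le F(t_j+\delta h_j)-F(t_j-\delta h_j)=2\delta h_jF'(t)+o(h_j).
\]
For small $\delta$ this is impossible. Hence $I$ is a single point, and $u-v$
is constant.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:convergence}]
By Lemma~\ref{lem:limits}, every sequence $p_j\to\infty$ has a subsequence
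along which $U_p$ converges uniformly to a balanced function vanishing at
$x_*$. By Theorem~\ref{thm:uniqueness}, there is only one such function.
\end{proof}

\begin{remark}
The hypothesis $n\le3$ is used only in \eqref{eq:volume}. We do not know
whether Theorem~\ref{thm:uniqueness} and Corollary~\ref{cor:convergence} remain
true for $n\ge4$. The same threshold appears in \cite{FFR}.
\end{remark}

\end{document}
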